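\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1.1in]{geometry}

\title{The Treewidth of Generalized Reed-Muller\\ and Affine Cartesian Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\F{\mathbb{F}}
\def\cC{{\mathcal C}}
\def\RM{\mathrm{RM}}

\begin{document}
\maketitle

\begin{abstract}
Treewidth and trelliswidth measure how small the local constraint codes can be
made when a linear code is realized on a tree and on a path, respectively.
Kashyap and Thangaraj found the treewidth of MDS codes and of binary
Reed-Muller codes by showing that, for these codes, the two measures agree. We
determine the treewidth of every affine Cartesian code, a class that includes
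the Reed-Solomon codes and the Reed-Muller codes over all finite fields. Both
earlier theorems are special cases. The agreement between treewidth and
trelliswidth does not extend: for every $q\ge3$, it fails for the $q$-ary
Reed-Muller codes of any fixed order $r\ge q-1$ and sufficiently large length.
For affine Cartesian codes in $m$ variables, trelliswidth is at most $m$ times
treewidth, and the factor $m$ is best possible.
\end{abstract}

\section{Introduction}\label{sec:intro}

A tree realization describes a linear code by means of local constraint codes,
placed at the nodes of a tree and linked by state variables on its edges
\cite{For01}. Message passing on the tree performs exact maximum-likelihood
decoding, at a cost that is exponential in the largest dimension of a local
code. Forney \cite{For03} called this dimension the constraint complexity of
the realization. Its minimum over all tree realizations is the \emph{treewidth}
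of the code \cite{Kas09a}, the coding counterpart of matroid treewidth
\cite{HW06}. Its minimum over trellises, with the coordinates taken in any
order, is the \emph{trelliswidth}.

Treewidth is NP-hard to compute \cite{Kas09a}, and few exact values are known.
The work closest to ours is that of Kashyap and Thangaraj \cite{KT12}, who
proved that treewidth equals trelliswidth for maximum distance separable (MDS)
codes and for binary Reed-Muller codes, and so obtained formulas for both
families. We know of no later determination of treewidth for another classical
family of algebraic codes. They asked for tools that would compute the
treewidth of other such families, or at least decide whether it can fall below
trelliswidth. They also raised the question of which codes gain significantly
from the use of trees. The ratio of trelliswidth to treewidth is at most
logarithmic in the length \cite{Kas09b}, and the examples known to them with a
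large ratio were cut-set codes of graphs, of minimum distance $4$
\cite{Kas09a}.

In this paper, we give an exact formula for the treewidth of all affine
Cartesian codes (Theorem~\ref{thm:main}), along with realizations that attain
it. These codes \cite{GT13,LRV14} are obtained by evaluating the polynomials of
bounded degree in $m$ variables on a product of $m$ subsets of a finite field.
The case $m=1$ yields the MDS theorem of \cite{KT12}, and the case of the
binary field yields their Reed-Muller theorem. Beyond these cases, trees can
beat trellises. For the $q$-ary Reed-Muller codes with $q\ge3$, the optimum is
the better of the lexicographic trellis and a tree that gives each of $q$
parallel hyperplanes its own branch (Theorem~\ref{thm:RM}). Over $\F_3$, for
instance, the tree wins precisely for the orders $2\le r\le m$. When the $m$
subsets have very different sizes, the ratio of trelliswidth to treewidth can
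be arbitrarily close to $m$, though it never exceeds $m$
(Theorem~\ref{thm:ratio}). The codes that show this are defined over growing
fields, and have rate above $1/2$ and minimum distance above the square root of
their length.

Two earlier ingredients are essential to our proof. From \cite{KT12} we take the
idea of finding, from the shape of the tree alone, a node whose local dimension
can be bounded by means of generalized Hamming weights; for trellises, this
idea goes back to Kasami et al.\ \cite{KTFL93}. The weights themselves were
determined by Beelen and Datta \cite{BD18}, who extended results of Wei
\cite{Wei91} and of Heijnen and Pellikaan \cite{HP98}. What we add is the use
of $m$ separating nodes, one at each scale of the code, an exact solution of
the extremal problem that arises at such a node, and a matching construction.
The trellis structure of binary and $q$-ary Reed-Muller codes has been studied
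before \cite{BB93,BN98,BN00,KTFL93}. We derive the trelliswidth along the way,
but our contribution concerns trees.

Section~\ref{sec:prelims} fixes notation, and Section~\ref{sec:strategy}
explains the method. Affine Cartesian codes are treated in
Section~\ref{sec:AC}, and the result is specialized to Reed-Muller codes in
Section~\ref{sec:RM}. The proof of the main inequality and two computations are
placed in appendices.

\section{Preliminaries and Notation}\label{sec:prelims}

Intervals $[a,b]$ and $[a,b)$ consist of integers. Let $\cC$ be a linear code
of length $n$ and dimension $k$, with coordinates indexed by $[0,n)$. For
$J\subseteq[0,n)$, we write $\cC_J$ for the subcode of words that vanish
outside $J$.

\subsection{Treewidth and trelliswidth}

We use the following description from \cite{For03,Kas09a}; see also
\cite[Section~2]{KT12}. A \emph{tree decomposition} of $\cC$ consists of a tree
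$T$ and an assignment of the coordinates to nodes of $T$. If the components of
$T-v$ carry the coordinate sets $J_1,\ldots,J_e$, then the local code at $v$ in
the minimal realization has dimension
\begin{equation}\label{eq:kv}
\kappa_v=k-\sum_{h=1}^{e}\dim\cC_{J_h}.
\end{equation}
The treewidth $\kappa(\cC)$ is the minimum of $\max_v\kappa_v$ over all tree
decompositions. This minimum is attained on a \emph{cubic} tree (one whose
internal nodes all have degree $3$), with the coordinates assigned bijectively
to the leaves. The trelliswidth $\tau(\cC)$ is the minimum over paths with one
coordinate at each node. Thus $\kappa(\cC)\le\tau(\cC)$.

\subsection{Affine Cartesian codes}

Let $S_1,\ldots,S_m$ be subsets of a finite field $\F$, of sizes
$2\le q_1\le\cdots\le q_m$. For $0\le j\le m$, put
$$
L_j=q_{j+1}\cdots q_m,\qquad D_j=\sum_{l=1}^{j}(q_l-1),
$$
and let $n=L_0$ and $D=D_m$. Note that $L_m=1$. The \emph{affine Cartesian
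code} of order $r$ consists of the evaluations on $S_1\times\cdots\times S_m$
of the polynomials in $\F[Z_1,\ldots,Z_m]$ of total degree at most $r$. For
$r\ge D$ it is $\F^n$, and both widths equal $1$. We therefore assume
throughout that $0\le r<D$. When every $S_l$ is $\F_q$, we get the generalized
Reed-Muller code $\RM_q(r,m)$.

Each $y\in[0,n)$ has a unique expansion $y=\sum_{l=1}^m y_lL_l$ with
\emph{digits} $y_l\in[0,q_l)$. We enumerate
$S_l=\{\gamma_{l,0},\ldots,\gamma_{l,q_l-1}\}$ in any manner, and let $y$ index
the point $(\gamma_{1,y_1},\ldots,\gamma_{m,y_m})$. The digit sum of $y$ is
$s(y)=\sum_l y_l$, and its truncation to $j$ digits is
$y^{(j)}=\sum_{l\le j}y_lL_l$. A \emph{block of level $j$} is an interval
$[p,p+L_j)\subseteq[0,n)$ in which $p$ is a multiple of $L_j$; it is obtained
by fixing the first $j$ variables. For any integer $v$, let
$$
K_j(v)=|\{y\in[0,L_j): s(y)\le v\}|.
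$$
This is the dimension of the code of order $v$ on
$S_{j+1}\times\cdots\times S_m$. In particular, $k=K_0(r)$, and $K_m(v)$ is $1$
for $v\ge0$ and $0$ for $v<0$.

\subsection{Generalized Hamming weights}

The $p$-th generalized Hamming weight $d_p$ of a code is the least $|J|$ for
which $\dim\cC_J\ge p$.

\begin{theorem}[\cite{BD18}, Theorem~5.4]\label{thm:BD}
For the affine Cartesian code of order $r$ and $1\le p\le k$, the number
$d_p-1$ is the $p$-th smallest $y\in[0,n)$ with $s(y)\ge D-r$.
\end{theorem}

The theorem is stated in \cite{BD18} for $r\ge1$, and is immediate for the
repetition code, $r=0$. For $J\subseteq[0,n)$ and an integer $u$, define
$$
H_u(J)=|\{y\in J: s(y)+u\ge D-r\}|,\qquad
U(x)=H_0[0,x),\qquad N_j(u)=H_u[0,L_j).
$$
Both $H_u(J)$ and $N_j(u)$ are non-decreasing in $u$, and $U(0)=U(1)=0$. If
$[p,p+L_j)$ is a block, then $s(p+y)=s(p)+s(y)$ for $y\in[0,L_j)$, so that
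\begin{equation}\label{eq:shift}
U(p+x)=U(p)+H_{s(p)}[0,x)\qquad(0\le x\le L_j).
\end{equation}
The reflection $y\mapsto L_j-1-y$, and the division of a block into blocks of
the next level, give respectively
\begin{equation}\label{eq:N}
N_j(u)=K_j(r-D_j+u),\qquad N_{j-1}(u)=\sum_{c=0}^{q_j-1}N_j(u+c).
\end{equation}

\begin{lemma}\label{lem:dim}
For an affine Cartesian code $\cC$, we have $\dim\cC_J\le U(|J|)$ for every
$J$. Equality holds if $J$ is $[0,x)$, or $[n-x,n)$, or a block.
\end{lemma}
\begin{proof}
The inequality follows from Theorem~\ref{thm:BD}. For equality we use products
of linear factors, as in \cite{BD18}. The polynomial
$\prod_l\prod_{c>y_l}(Z_l-\gamma_{l,c})$ has degree $D-s(y)$, and the last
position at which it is non-zero is $y$. The integers $y<x$ with $s(y)\ge D-r$
therefore give $U(x)$ independent words of $\cC_{[0,x)}$. This holds for every
enumeration of the sets $S_l$. Reversing all the enumerations turns $[n-x,n)$
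into $[0,x)$, and re-enumerating $S_1,\ldots,S_j$ turns any given block of
level $j$ into $[0,L_j)$.
\end{proof}

\section{The Proof Strategy}\label{sec:strategy}

A small example shows that trelliswidth cannot be the answer in general. The
code $\RM_3(2,2)$ has $n=9$ and $k=6$, and the values $U(0),\ldots,U(9)$ are
$0,0,0,1,1,2,3,4,5,6$. In any trellis, the middle node has
$\kappa_v\ge6-2U(4)=4$. Now lay out each of three parallel lines of $\F_3^2$
along a path, and join one end of each path to a new central node. The centre
has $\kappa_v=6-3U(3)=3$, and the nodes of each path have $\kappa_v=1,2,3$.
Hence $\kappa\le3<\tau$.

The saving comes from attaching a whole block where a trellis would attach one
coordinate. In general we may arrange the blocks of some level along a path,
and then treat each of them in the same way. Our upper bound is the best
decomposition of this kind. Its largest local code may lie deep inside a small
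block, so a matching lower bound cannot look only at the centre of the tree.
We need a separator statement with an adjustable threshold, and the following
standard one suffices.

\begin{prop}\label{prop:sep}
Let $1\le\beta\le n-2$. Every cubic tree with $n$ leaves has an internal node
whose three branches contain $a$, $b$ and $c$ of these leaves, where
$a\le n-1-\beta$ and $b,c\le\beta$.
\end{prop}
\begin{proof}
Root the tree at a leaf. The neighbour of the root has $n-1>\beta$ leaves below
it. Among the nodes with more than $\beta$ leaves below them, take one farthest
from the root. It is internal, each of its two lower branches has at most
$\beta$ leaves, and at most $n-1-\beta$ leaves remain for the third.
\end{proof}

Combining this with (\ref{eq:kv}) and Lemma~\ref{lem:dim}, we obtain for every
$\beta\in[1,n-2]$,
\begin{equation}\label{eq:lower}
\kappa(\cC)\ge k-\max\{U(a)+U(b)+U(c):\ a+b+c=n,\ a\le n-1-\beta,\
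b,c\le\beta\}.
\end{equation}
We will show that, for $\beta\le(n-1)/2$, the maximum is attained by a triple
consisting of the size of the block of some level that contains $\beta$, and
the numbers of coordinates before and after that block. Triples of this form
are the ones that occur in our construction. Applying (\ref{eq:lower}) with $m$
suitable values of $\beta$ then makes the two bounds meet.

\section{Affine Cartesian Codes}\label{sec:AC}

In this section, $\cC$ is the affine Cartesian code of order $r$ on
$S_1\times\cdots\times S_m$.

\subsection{Trelliswidth and paths of blocks}

For $0\le i<j\le m$, define
\begin{equation}\label{eq:wdef}
w(i,j)=\max\{k-U(x)-U(L_j)-U(n-L_j-x):\ x\in[0,L_i),\ L_j\mid x\}.
\end{equation}
This will be the cost of laying out a block of level $i$ as a path of blocks of
level $j$. By Lemma~\ref{lem:dim}, the node of a trellis that has $x$ nodes
before it satisfies $\kappa_v\ge k-U(x)-U(n-1-x)$, with equality when the
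coordinates are in their natural order. As $U(1)=0$, it follows that
\begin{equation}\label{eq:tau}
\tau(\cC)=w(0,m).
\end{equation}

To evaluate (\ref{eq:wdef}), set
$$
B_{i,l}=\begin{cases}
0&\text{if } 0\le l\le i,\\
\min\{D_l-D_i,\lfloor D_l/2\rfloor\}&\text{if } i\le l\le m.
\end{cases}
$$
Both terms of the minimum increase by an amount in $[0,q_l)$ when $l-1$ is
replaced by $l$, and hence so does $B_{i,l}$. There is thus an integer
$\theta[i]\in[0,L_i)$ whose first $l$ digits sum to $B_{i,l}$ for every $l$.
Finally, write
$$
\Delta_l(u)=K_l(r-u)-K_l(r-D_l+u).
$$

\begin{prop}\label{prop:w}
The maximum in (\ref{eq:wdef}) is attained at $x=\theta[i]^{(j)}$, and
\begin{equation}\label{eq:w}
w(i,j)=K_j(r-B_{i,j})-K_j(r-D_j)
+\sum_{l=i+1}^{j}\ \sum_{u=B_{i,l-1}}^{B_{i,l}-1}\Delta_l(u).
\end{equation}
\end{prop}
\begin{proof}
Let $x\in[0,n)$ be a multiple of $L_j$, and put $X_l=x_1+\cdots+x_l$. The
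interval $[0,x)$ consists of $x_1$ blocks of level $1$, followed by $x_2$
blocks of level $2$, and so on. By (\ref{eq:shift}),
\begin{equation}\label{eq:Udigits}
U(x)=\sum_{l=1}^{j}\ \sum_{u=X_{l-1}}^{X_l-1}N_l(u)=\sum_{l=1}^{j}\Psi_l(X_l),
\end{equation}
where $\Psi_j(X)=\sum_{u=0}^{X-1}N_j(u)$, and
$\Psi_l(X)=\sum_{u=0}^{X-1}(N_l(u)-N_{l+1}(u))$ for $l<j$. By (\ref{eq:N}),
$N_l(u)-N_{l+1}(u)=\sum_{c=1}^{q_{l+1}-1}N_{l+1}(u+c)$ is non-decreasing in
$u$. So every $\Psi_l$ is convex.

The number $n-L_j-x$ is a multiple of $L_j$ whose first $j$ digits are
$q_l-1-x_l$. Therefore,
$$
U(x)+U(n-L_j-x)=\sum_{l=1}^{j}\bigl(\Psi_l(X_l)+\Psi_l(D_l-X_l)\bigr).
$$
The $l$-th summand is a convex function of $X_l$, symmetric about $D_l/2$. If
$x<L_i$, then $0\le X_l\le\max\{0,D_l-D_i\}$, and on this range the summand is
least at $B_{i,l}$. The choice $x=\theta[i]^{(j)}$ minimizes all the summands
at once, which proves the first assertion.

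The reflection $y\mapsto n-1-y$ shows that $k-U(n-L_j-x)$ counts the
$y\in[0,x+L_j)$ with $s(y)\le r$. Dividing this interval into blocks as before,
we get
$$
k-U(n-L_j-x)=K_j(r-X_j)+\sum_{l=1}^{j}\ \sum_{u=X_{l-1}}^{X_l-1}K_l(r-u).
$$
Subtract $U(L_j)=N_j(0)$ and (\ref{eq:Udigits}), apply the first identity in
(\ref{eq:N}), and put $X_l=B_{i,l}$ to obtain (\ref{eq:w}).
\end{proof}

\subsection{Treewidth}

Here is our main result.

\begin{theorem}\label{thm:main}
Every affine Cartesian code $\cC$ of order $0\le r<D$ has treewidth
$$
\kappa(\cC)=\max_{0\le i<m}\ \min_{i<j\le m}\ w(i,j),
$$
where $w(i,j)$ is given by (\ref{eq:w}).
\end{theorem}

We begin with the construction.

\begin{lemma}\label{lem:upper}
If $0=i_0<i_1<\cdots<i_p=m$, then
$\kappa(\cC)\le\max_{0\le h<p}w(i_h,i_{h+1})$.
\end{lemma}
\begin{proof}
For $h=p-1,\ldots,0$ in turn, we build a rooted tree for each block $Q$ of
level $i=i_h$. Put $j=i_{h+1}$, and let $Q_1,\ldots,Q_e$ be the blocks of level
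$j$ in $Q$, in increasing order. Take a path $v_1,\ldots,v_e$, with root $v_e$.
If $j=m$, assign the single coordinate in $Q_t$ to $v_t$. Otherwise, join $v_t$
to the root of the tree already built for $Q_t$. The tree built for $[0,n)$ is
a tree decomposition of $\cC$.

Consider the node $v_t$ above in this final tree. Re-enumerating
$S_1,\ldots,S_i$ does not change the order within $Q$, so we may suppose that
$Q=[0,L_i)$. Put $x=(t-1)L_j$. Ignoring empty sets, the branches at $v_t$ carry
$[0,x)$, $[x+L_j,n)$ and, if $j<m$, the block $Q_t$. By Lemma~\ref{lem:dim} and
the fact that $U(L_m)=0$,
$$
\kappa_{v_t}=k-U(x)-U(L_j)-U(n-L_j-x)\le w(i,j),
$$
as required.
\end{proof}

The next lemma solves the extremal problem in (\ref{eq:lower}). It replaces the
inequality on binary digit sums in \cite[Appendix~B]{KT12}, which concerns the
case $q_1=\cdots=q_m=2$ and $\beta=\lfloor n/3\rfloor$.

\begin{lemma}\label{lem:three}
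Let $1\le\beta\le\alpha$ and $\alpha+\beta=n-1$. If $a,b,c$ are non-negative
integers with $a+b+c=n$, $a\le\alpha$ and $b,c\le\beta$, then
$$
U(a)+U(b)+U(c)\le\max_{j:\,L_j\le\beta}
\bigl(U(\alpha^{(j)})+U(\beta^{(j)})+U(L_j)\bigr).
$$
\end{lemma}

The proof is in Appendix~A.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start from $i_0=0$, and as long as $i_h<m$, let $i_{h+1}$ be an index $j>i_h$
that minimizes $w(i_h,j)$. Lemma~\ref{lem:upper} then gives
$\kappa(\cC)\le\max_i\min_{j>i}w(i,j)$.

For the opposite inequality, we may assume $n\ge3$, since for $n=2$ the code is
a repetition code and both sides equal $1$. Fix $i\in[0,m)$, and put
$\beta=\theta[i]$ and $\alpha=n-1-\beta$. As $D\ge2$, we have $B_{i,m}\ge1$,
and so $\beta\ge1$. For every $l$, the first $l$ digits of $\alpha$ sum to
$D_l-B_{i,l}\ge B_{i,l}$. So if $\alpha\ne\beta$, then $\alpha$ has the larger
digit at the first place where they differ. Hence $\alpha\ge\beta$, and both
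(\ref{eq:lower}) and Lemma~\ref{lem:three} apply.

Since $\beta<L_i$, the condition $L_j\le\beta$ forces $j>i$. Also,
$\alpha^{(j)}=n-L_j-\beta^{(j)}$, so for $j>i$, Proposition~\ref{prop:w} gives
$$
U(\alpha^{(j)})+U(\beta^{(j)})+U(L_j)=k-w(i,j).
$$
Thus $\kappa(\cC)\ge\min_{j>i}w(i,j)$, and this holds for every $i$.
\end{proof}

For $m=1$ we have $U(x)=\max\{0,x-n+k\}$, and the theorem reads
$\kappa=\tau=\min\{k,n-k+1\}$. Any MDS code has the same dimensions
$\dim\cC_J$ as a Reed-Solomon code of the same length and dimension over a
large enough field. So this is the MDS theorem of \cite{KT12}.

\subsection{The ratio of trelliswidth to treewidth}

The formulas let us say how much a tree can save.

\begin{theorem}\label{thm:ratio}
Every affine Cartesian code in $m$ variables satisfies
$\tau(\cC)\le m\,\kappa(\cC)$. For each $m\ge2$ and $\varepsilon>0$, and every
sufficiently large finite field, there is such a code with
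$\tau(\cC)>(m-\varepsilon)\,\kappa(\cC)$, rate greater than $1/2$, and minimum
distance greater than $\sqrt n$.
\end{theorem}
\begin{proof}
The function $\Delta_l(u)$ is non-increasing, and is non-negative for
$u\le D_l/2$. Define
$$
R_l=\sum_{u=0}^{B_{l-1,l}-1}\Delta_l(u)\quad(1\le l<m),\qquad
R_m=K_m(r-B_{m-1,m})+\sum_{u=0}^{B_{m-1,m}-1}\Delta_m(u).
$$
Then $R_m=w(m-1,m)$. For $l<m$, dropping non-negative terms from (\ref{eq:w})
shows that $w(l-1,j)\ge R_l$ for all $j\ge l$. So $\kappa(\cC)\ge R_l$ for
every $l$, by Theorem~\ref{thm:main}.

In the expression (\ref{eq:w}) for $w(0,m)$, the inner sum with index $l$ has
$$
B_{0,l}-B_{0,l-1}\le\min\{q_l-1,\lfloor D_l/2\rfloor\}=B_{l-1,l}
$$
terms, and so is at most the sum appearing in $R_l$. The remaining term is
$K_m(r-B_{0,m})\le K_m(r-B_{m-1,m})$. Hence
$\tau(\cC)\le\sum_lR_l\le m\,\kappa(\cC)$. The codes for the second assertion
are given in Appendix~B.
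\end{proof}

\section{Generalized Reed-Muller Codes}\label{sec:RM}

Now let $\cC=\RM_q(r,m)$, with $m\ge2$ and $0\le r<m(q-1)$, and denote its
widths by $\kappa_q(r,m)$ and $\tau_q(r,m)$. Let $k_q(v,l)$ be the number of
tuples in $[0,q)^l$ with sum at most $v$, so that $K_j(v)=k_q(v,m-j)$. With
$b_l=\lfloor l(q-1)/2\rfloor$, equations (\ref{eq:tau}) and (\ref{eq:w}) give
$$
\tau_q(r,m)=k_q(r-b_m,0)+\sum_{l=1}^{m}\ \sum_{u=b_{l-1}}^{b_l-1}
\bigl(k_q(r-u,m-l)-k_q(r-l(q-1)+u,m-l)\bigr).
$$
We also need the cost $\lambda_q(r,m)=w(0,1)$ of a path of $q$ parallel
hyperplanes:
$$
\lambda_q(r,m)=\sum_{u=0}^{b_1}k_q(r-u,m-1)-k_q(r-q+1,m-1)
-\sum_{u=0}^{b_1-1}k_q(r-q+1+u,m-1).
$$
These two numbers determine the treewidth.

\begin{theorem}\label{thm:RM}
For $m\ge2$ and $0\le r<m(q-1)$,
$$
\kappa_q(r,m)=\begin{cases}
\tau_2(r,m)&\text{if } q=2,\\
\min\{\tau_q(r,m),\lambda_q(r,m)\}&\text{if } q\ge3.
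\end{cases}
$$
\end{theorem}
\begin{proof}
Put $A_{i,l}=D_l-B_{i,l}$. By Proposition~\ref{prop:w} and (\ref{eq:Udigits}),
\begin{equation}\label{eq:E}
k-w(i,j)=N_j(0)+\sum_{l=1}^{j}E_{i,l},\qquad
E_{i,l}=\sum_{u=A_{i,l-1}}^{A_{i,l}-1}N_l(u)
+\sum_{u=B_{i,l-1}}^{B_{i,l}-1}N_l(u).
\end{equation}
Using (\ref{eq:N}), we deduce that
$w(i,j)-w(i,j+1)=E_{i,j+1}-\sum_{u=1}^{q-1}N_{j+1}(u)$. If $i\in\{0,1\}$ and
$j\ge2$, then $A_{i,j}\ge B_{i,j}=b_j\ge q-1$. In that case $E_{i,j+1}$ is a
sum of $q-1$ terms, each at least $N_{j+1}(q-1)$. Hence
\begin{equation}\label{eq:mono}
w(i,2)\ge w(i,3)\ge\cdots\ge w(i,m)\qquad(i=0,1).
\end{equation}

If $q=2$, then $B_{1,l}=B_{0,l}$ for all $l$, so that $w(1,m)=w(0,m)$.
Theorem~\ref{thm:main} and (\ref{eq:mono}) give
$\kappa_2(r,m)\ge\min_{j\ge2}w(1,j)=\tau_2(r,m)$, and equality follows.

Let $q\ge3$. The term $i=0$ of Theorem~\ref{thm:main}, together with
(\ref{eq:mono}), gives $\kappa_q\ge\min\{\tau_q,\lambda_q\}$. It remains to
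show that $\kappa_q\le\lambda_q$. By Lemma~\ref{lem:upper} for the sequence
$0<1<m$, and by (\ref{eq:mono}), it is enough to check that
$w(1,2)\le w(0,1)$. From (\ref{eq:E}),
\begin{align*}
k-w(1,2)&=N_2(0)+\sum_{u=0}^{q-2}N_1(u)+\sum_{u=0}^{q-2}N_2(u),\\
k-w(0,1)&=N_1(0)+\sum_{u=0}^{q-2-b_1}N_1(u)+\sum_{u=0}^{b_1-1}N_1(u).
\end{align*}
Since $1\le b_1\le q-2$, two applications of (\ref{eq:N}) yield
\begin{align*}
w(0,1)-w(1,2)
&=\sum_{u=0}^{b_1-1}\bigl(N_1(u+q-1-b_1)-N_1(u)\bigr)+N_2(0)-N_2(q-1)\\
&\ge N_1(1)-N_1(0)+N_2(0)-N_2(q-1)\\
&=N_2(q)-N_2(q-1)\ \ge\ 0.\qedhere
\end{align*}
\end{proof}

The case $q=2$ is the main theorem of \cite{KT12}. The next result, proved in
Appendix~C, shows that its analogue is false over every other finite field.

\begin{corollary}\label{cor:gap}
Let $q\ge3$, $m\ge2$ and $0\le r<m(q-1)$.
\begin{itemize}
\item[(a)] The difference $\tau_q(r,m)-\kappa_q(r,m)$ is $0$ for $r\le q-2$,
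and $1$ for $r=q-1$. For fixed $q$ and $r\ge q$, as $m\to\infty$,
$$
\tau_q(r,m)-\kappa_q(r,m)=\frac{m^{r-q+1}}{(r-q+1)!}+O(m^{r-q}).
$$
\item[(b)] We have $\kappa_3(r,m)<\tau_3(r,m)$ if and only if $2\le r\le m$.
\item[(c)] With $n=3^m$, we have
$\max_r\bigl(\tau_3(r,m)-\kappa_3(r,m)\bigr)=\Omega(n/\log n)$.
\end{itemize}
\end{corollary}

\section{Concluding Remarks}

An optimal tree realization of an affine Cartesian code can always be found
among the $2^{m-1}$ nested paths of blocks described in Lemma~\ref{lem:upper},
and a greedy choice of levels selects one. For MDS codes and binary Reed-Muller
codes the trellis is such an optimum. In general it need not be, and its
constraint complexity can be too large by a factor close to $m$.

The lower bound uses nothing about the code except its generalized Hamming
weights. It therefore applies to any code of the same length and dimension
whose weights are at least those in Theorem~\ref{thm:BD}. The upper bound needs
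more, namely that many extremal coordinate sets fit together in a single tree.
We do not know which other algebraic codes have this property. Our examples
with an unbounded ratio $\tau/\kappa$ also use growing fields, and we leave
open whether codes over a fixed field can combine such a ratio with comparable
rate and minimum distance.

\section*{Appendix A: Proof of Lemma~\ref{lem:three}}

The proof is a compression argument: we shift units between $a$, $b$ and $c$
without decreasing $U(a)+U(b)+U(c)$. The shifts are justified by the following
comparison of intervals. Comparisons of this type are familiar from the setting
of the Clements-Lindstr\"om theorem \cite{CL69}, on which Theorem~\ref{thm:BD}
rests.

\begin{lemma}\label{lem:intervals}
Let $P=eL_j$, where $1\le j\le m$ and $1\le e\le q_j$, and let $u$ be an
integer. Among the subintervals of $[0,P)$ of a given length, the first
minimizes $H_u$ and the last maximizes $H_u$.
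\end{lemma}
\begin{proof}
We prove both statements for the number of $y$ with $s(y)\ge t$, where $t$ is
any integer. They are trivial unless $1\le t\le D$. For such $t$, let $\cC'$ be
the code of order $D-t$, and let $U'$ be its function $U$. If $x+z\le n$, then
$[0,x)$ and $[n-z,n)$ are disjoint, so Lemma~\ref{lem:dim} gives
$$
U'(x)+U'(z)=\dim\cC'_{[0,x)}+\dim\cC'_{[n-z,n)}
\le\dim\cC'_{[0,x)\cup[n-z,n)}\le U'(x+z).
$$
Thus $[0,z)$ contains no more integers with $s(y)\ge t$ than $[x,x+z)$ does.
This is the first statement. The reflection $y\mapsto P-1-y$ exchanges the
first and last subintervals of $[0,P)$, and the form of $P$ ensures that
$s(P-1-y)=s(P-1)-s(y)$. The first statement, with threshold $s(P-1)-t+1$, now
shows that the last subinterval has the fewest $y$ with $s(y)<t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:three}]
Call a triple $(a,b,c)$ \emph{admissible} if it satisfies the hypotheses of the
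lemma; this implies $c\ge1$. Its \emph{value} is $U(a)+U(b)+U(c)$, and it is
\emph{optimal} if it is admissible and has the largest value among admissible
triples. An admissible triple is \emph{$j$-aligned} if $a\ge\alpha^{(j)}$ and
$b\ge\beta^{(j)}$.

The digits of $\alpha$ and $\beta$ satisfy $\alpha_l+\beta_l=q_l-1$, so the
triple
$$
\mathbf t_j=(\alpha^{(j)},\beta^{(j)},L_j)
$$
has sum $n$. It is admissible exactly when $L_j\le\beta$. A $j$-aligned triple
has $c\le L_j$, with equality only if it is $\mathbf t_j$. We must show that
some $\mathbf t_j$ is optimal. Every admissible triple is $0$-aligned, and the
only $m$-aligned triple is $\mathbf t_m$. So it suffices to prove the following
for $1\le j\le m$:
\begin{quote}
if some optimal triple is $(j-1)$-aligned, then either $\mathbf t_{j-1}$ is
optimal, or some optimal triple is $j$-aligned.
\end{quote}
If $c>\min\{a,b\}$, we may exchange $c$ with the smaller of $a$ and $b$. This
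preserves the value and, as $\beta\le\alpha$, admissibility, and it decreases
neither $a$ nor $b$. So at the start of each of the two steps below we may
assume that $c\le\min\{a,b\}$. Write $L=L_j$.

\medskip
\noindent\underline{Step 1}.
\emph{Either $\mathbf t_{j-1}$ is optimal, or some optimal $(j-1)$-aligned
triple has $a\ge\alpha^{(j)}$ or $b\ge\beta^{(j)}$.}

Take an optimal $(j-1)$-aligned triple with $c\le\min\{a,b\}$, and suppose that
neither inequality holds. Then
\begin{equation}\label{eq:ranges}
a\in[\alpha^{(j-1)},\alpha^{(j)}],\qquad
b\in[\beta^{(j-1)},\beta^{(j)}],\qquad
c\in[0,\min\{L_{j-1},\beta^{(j)}\}].
\end{equation}
Every triple with sum $n$ in these ranges is admissible and $(j-1)$-aligned,
and all six endpoints are multiples of $L$.

We first make all three entries multiples of $L$. If one of them is not, then
at least two are not, because $L$ divides $n$. Write two such entries as $p+x$
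and $p'+x'$, where $p,p'$ are multiples of $L$, $0<x,x'<L$, and
$s(p)\ge s(p')$. Move $\delta=\min\{L-x,x'\}$ units from the second to the
first. By (\ref{eq:shift}), the value changes by
$$
H_{s(p)}[x,x+\delta)-H_{s(p')}[x'-\delta,x').
$$
Either $[x,x+\delta)$ is the last subinterval of $[0,L)$ of length $\delta$, or
$[x'-\delta,x')$ is the first. So the change is non-negative, by
Lemma~\ref{lem:intervals} and the monotonicity of $H_u$ in $u$. The triple
stays within (\ref{eq:ranges}), and more of its entries are now multiples of
$L$. Repeat until all three are.

Next, each range in (\ref{eq:ranges}) has the form $[p,p+eL]$, where
$e\le q_j$ and $p$ is the start of a block of level $j-1$. By (\ref{eq:shift}),
$$
U(p+(h+1)L)-U(p+hL)=N_j(s(p)+h)\qquad(0\le h<e),
$$
which is non-decreasing in $h$. So $U$ is convex along the multiples of $L$ in
each range. Suppose that two entries lie strictly inside their ranges. The
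value is a convex function of the multiple of $L$ moved from one to the other.
Hence we can move in one of the two directions until an entry reaches an
endpoint, without decreasing the value. Repeating this if necessary, we obtain
an optimal triple within (\ref{eq:ranges}) that has at least two entries at
endpoints.

If $a$ or $b$ is at its upper endpoint, we are done. If $c=\beta^{(j)}$, we are
done after exchanging $b$ and $c$. Since $c\ne0$, the remaining possibilities
are that $c=L_{j-1}$, or that both $a$ and $b$ are at their lower endpoints. In
either case the triple is $\mathbf t_{j-1}$.

\medskip
\noindent\underline{Step 2}.
\emph{If an optimal $(j-1)$-aligned triple has $a\ge\alpha^{(j)}$ or
$b\ge\beta^{(j)}$, then some optimal triple is $j$-aligned.}

Assume $c\le\min\{a,b\}$. If both inequalities hold, there is nothing to prove.
Suppose that $a\ge\alpha^{(j)}$ and $b<\beta^{(j)}$. Write
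$$
b=\beta^{(j-1)}+x,\qquad P=\beta_jL,\qquad u=s(\beta^{(j-1)}),
$$
so that $0\le x<P$. Move $P-x$ units from $c$ to $b$. The result is
$(a,\beta^{(j)},c^*)$, where $c^*=n-a-\beta^{(j)}$ lies in $[1,L]$ and is less
than $c$. This triple is admissible and $j$-aligned. The value has changed by
$$
H_u[x,P)-H_0[c^*,c),
$$
where the two intervals have the same length. We show that the change is
non-negative.

If $u=0$, then $b=x$, and so $c\le b<P$. Both intervals lie in $[0,P)$, and
Lemma~\ref{lem:intervals} applies directly. If $u\ge1$, note that
$c=c^*+P-x\le P+L=(\beta_j+1)L$. Lemma~\ref{lem:intervals}, applied to
$[0,P+L)$, gives
$$
H_0[c^*,c)\le H_0[x+L,P+L)=H_1[x,P)\le H_u[x,P).
$$
The equality holds because $s(y+L)=s(y)+1$ for $y<P$.

If instead $b\ge\beta^{(j)}$ and $a<\alpha^{(j)}$, the same argument applies
with the roles of $(a,\alpha)$ and $(b,\beta)$ exchanged. The move again
decreases $c$, so the condition $c\le\beta$ is preserved.
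\end{proof}

\section*{Appendix B: The Codes of Theorem~\ref{thm:ratio}}

Fix $m\ge2$, let $Q\ge9$ be odd, and put $M=Q^{2^{m-1}}$. Choose
$$
q_l=Q^{2^{l-1}}\quad(1\le l<m),\qquad q_m=(M+1)/2,\qquad r=D/2,
$$
over any field with at least $q_m$ elements. As $M\equiv1\pmod4$, every $q_l$
is odd, and every $D_l$ is even. Moreover,
$D_{l-1}\le q_1\cdots q_{l-1}-1\le q_l-1$ for all $l$. It follows that
$$
B_{0,l}=B_{l-1,l}=D_l/2\qquad\text{and}\qquad D_{m-1}\le r\le q_m-1.
$$

Let $l<m$ and $r-D_l\le v\le r$. Every choice of the digits
$y_{l+1},\ldots,y_{m-1}$ is completed by exactly one digit $y_m$ to a tuple
with sum $v$. Hence
$$
K_l(v)-K_l(v-1)=q_{l+1}\cdots q_{m-1}=M/q_l^2,
$$
and so $\Delta_l(u)=(D_l-2u)M/q_l^2$ for $0\le u\le D_l/2$. Also,
$\Delta_m(u)=1$ for $0\le u<D/2$. Substituting into (\ref{eq:w}), we find
\begin{align*}
\tau(\cC)&=\frac{q_m+1}{2}+\frac M4\sum_{l=1}^{m-1}\frac{q_l^2-1}{q_l^2},\\
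w(l-1,l)&=\frac M4\cdot\frac{D_l(D_l+4)}{q_l^2}\quad(1\le l<m),
\qquad w(m-1,m)=\frac D2+1.
\end{align*}
As $Q\to\infty$, we have $D_l/q_l\to1$ for every $l$. Thus
$\tau(\cC)\sim mM/4$, while each $w(l-1,l)\sim M/4$. Lemma~\ref{lem:upper} for
the sequence $0<1<\cdots<m$ gives $\kappa(\cC)\le(1+o(1))M/4$. So
$\tau(\cC)/\kappa(\cC)>m-\varepsilon$ for large $Q$.

The distribution of $s(y)$ on $[0,n)$ is symmetric about $r=D/2$, and the value
$r$ occurs, so $k>n/2$. Since $r<q_m$, the least $y$ with $s(y)\ge D-r$ is
$y=r$. By Theorem~\ref{thm:BD}, the minimum distance is $r+1>q_m/2$. Finally,
$n=q_mM/Q<2q_m^2/Q<q_m^2/4$, so the minimum distance exceeds $\sqrt n$. \qed

\section*{Appendix C: Proof of Corollary~\ref{cor:gap}}

Let $G=\tau_q(r,m)-\lambda_q(r,m)$. By Theorem~\ref{thm:RM},
$\tau_q-\kappa_q=\max\{0,G\}$. From (\ref{eq:E}) and $N_m(0)=0$, we have
\begin{equation}\label{eq:G}
G=k_q(r-q+1,m-1)-\sum_{l=2}^{m}E_{0,l}.
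\end{equation}

(a) Each of the $q-1$ terms $N_l(u)$ of $E_{0,l}$ has $u\le D_l-b_l-1$, and so
is at most $k_q(r-1-b_l,m-l)$. For $l\ge2$ we have $b_l\ge\max\{q-1,l\}$. Hence
the sum in (\ref{eq:G}) vanishes if $r\le q-1$, which gives the first two
claims. If $r\ge q$, the sum is at most $r(q-1)k_q(r-q,m)$. The last claim
follows because $k_q(v,m)=m^v/v!+O(m^{v-1})$ for fixed $v\ge0$.

\medskip

(b) For $q=3$ we have $A_{0,l}=B_{0,l}=l$, and (\ref{eq:G}) becomes
$$
G(r,m)=k_3(r-2,m-1)-2\sum_{l=2}^{m}k_3(r-l-1,m-l).
$$
We take this as the definition of $G(r,m)$ for all integers $r$. Then
$G(r,m)=0$ for $r\le1$. The identities
$k_3(v,l+1)=k_3(v,l)+k_3(v-1,l)+k_3(v-2,l)$ and $k_3(v,l)+k_3(2l-1-v,l)=3^l$
give, respectively,
\begin{align}
G(r,m+1)&=G(r,m)+G(r-1,m)+G(r-2,m)\qquad(r\le m+1),\label{eq:rec}\\
G(r,m)&=1-G(2m+1-r,m).\label{eq:sym}
\end{align}
We show by induction on $m$ that $G(r,m)\ge1$ for $2\le r\le m$, starting from
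$G(2,2)=1$. If this holds for $m$, then (\ref{eq:rec}) gives
$G(r,m+1)\ge G(r,m)\ge1$ for $2\le r\le m$. Together with (\ref{eq:sym}), it
also gives $G(m+1,m+1)=1+G(m-1,m)\ge1$. This completes the induction. By
(\ref{eq:sym}), we then have $G(r,m)\le0$ for $m+1\le r\le2m-1$.

\medskip

(c) Put $p(z)=1+z+z^2$, so that $\sum_vk_3(v,l)z^v=p(z)^l/(1-z)$. Summing a
geometric series, we obtain
$$
(1+z^2)\sum_rG(r,m)z^r=z^2(1-z)\,p(z)^{m-1}+\frac{2z^{m+2}}{1-z}.
$$
If $T(v)$ denotes the coefficient of $z^v$ in $p(z)^{m-1}$, then for $r\le m$,
$$
G(r,m)+G(r-2,m)=T(r-2)-T(r-3).
$$
Sum this over $m-h<r\le m$, where $h=\lceil\sqrt m\,\rceil$. The right-hand
side telescopes to $T(m-2)-T(m-2-h)$. Now $T(v)/3^{m-1}$ is the distribution of
a sum of $m-1$ independent uniform variables on $\{0,1,2\}$, each of mean $1$
and variance $2/3$. By the local central limit theorem,
$$
T(m-2)-T(m-2-h)\sim\frac{(1-e^{-3/4})\,3^{m-1}}{\sqrt{4\pi m/3}}.
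$$
So one of the $2h$ values of $G$ on the left-hand side is $\Omega(3^m/m)$. \qed

\end{document}
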